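# The approximation threshold for Nash equilibria in communication complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how well a Nash equilibrium of a $k$-player $N$-action game can be approximated with little communication, when each of two parties knows the utilities of half of the players. The threshold is $\epsilon=1-\Theta(\frac{\log k}{k})$. For fixed large $k$, an $\epsilon$-Nash equilibrium with $\epsilon=1-\frac{\ln k}{k}$ can be found with $\mathsf{polylog}(N)$ bits, while $\epsilon=1-\frac{C\ln k}{k}$ requires $\mathsf{poly}(N)$ bits, where $C$ is an absolute constant. For every fixed $\epsilon<1$, the randomized communication complexity is $N^{\Theta(k)}$ once $k$ and $N$ exceed constants that depend only on $\epsilon$. Consequently, no uncoupled dynamics can quickly bring the regret of all players appreciably below the trivial bound of $1$.

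## 1 Introduction

Consider games with $k$ players, $N$ actions per player, and payoffs in $[0,1]$. The known results on the communication complexity of $\epsilon$-Nash equilibrium concern two distant ranges of $\epsilon$.

- **Small error.** Babichenko and Rubinstein [BR17] proved that for some constant $\epsilon>0$, two-player games require $\mathsf{poly}(N)$ communication and $k$-player binary-action games require $2^{\Omega(k)}$. Göös and Rubinstein [GR18] raised the two-player bound to $N^{2-o(1)}$. In both works $\epsilon$ is very small.

- **Large error.** For two players, $\mathsf{polylog}(N)$ bits achieve $\epsilon\approx0.382$ [CDF+19]. For $k$ players, a single pass of best replies achieves $\epsilon=1-1/k$ with $O(k\log N)$ bits [DMP09, BGR08, HRS08, BBM10].

The lower bounds are commonly read as evidence that players cannot be expected to arrive at an equilibrium. They leave room for a natural objection: real players may tolerate an error of one percent, or ten, and such coarse equilibria might be easy to reach. We show that they are not, and we locate the error at which the problem becomes easy.

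**Theorem** (Main Theorem, informal). *Suppose that Alice and Bob each know the utilities of $k/2$ players, and let $\epsilon=1-\delta$.*

**Easy side.** *If $\delta\le\frac{\ln k}{k}$, then $\mathsf{poly}(k,\log N)$ bits suffice to find an $\epsilon$-Nash equilibrium.*

**Hard side.** *If $\frac{C\ln k}{k}\le\delta\le\frac12$, then the communication complexity is between $N^{\delta^Ck}$ and $N^{O(\delta k)}$.*

In particular, for some constant number of players, even a $0.99$-Nash equilibrium requires communication polynomial in the size of the game. To our knowledge, this is the first tight approximation threshold, as a function of the number of players, for this problem.

The threshold is tight in the two-party model of [BR17]. When every player is a separate party, the lower bound still holds, but a factor of $\log k$ separates it from the known protocol (Section 5). We do not determine the best constant for two players.

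### 1.1 Uncoupled dynamics

In uncoupled dynamics [HMC03] the game is played repeatedly, and each player chooses her mixed action from her own utility function and the history of play. Alice and Bob can simulate a round by announcing the realized actions [CS04, HM10]. Theorem 2.1 below therefore gives the following.

**Corollary 1.1** (Uncoupled dynamics). *Let $k,\delta,N$ be as in Theorem 2.1. Suppose that in every game, some uncoupled dynamics plays a $(1-\delta)$-Nash equilibrium at round $t$ with probability at least $2/3$. Then $t\ge N^{\delta^Ck}/(k\lceil\log_2N\rceil)$.*

The dynamics may use randomness, unbounded memory and unbounded computation. Thus no fast dynamics improves the guarantee $\delta=1/k$ of a single pass of best replies by more than a factor of $O(\log k)$.

### 1.2 Techniques

The known reductions use imitation games [MT05, Bab16, BR17]. Their analysis relies on nearly all of the probability being placed on the intended actions. In a $(1-\delta)$-equilibrium the situation is reversed, since every player may act arbitrarily with probability $1-\delta$. The honest players can be a small minority, and the rest can present a false solution to the underlying hard problem. Alice's utilities cannot even single out Bob's honest players, because honesty depends on Bob's input.

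There is a second difficulty. To exhibit a regret above $1-\delta$, we need one deviation that wins with probability above $1-\delta$ against the random actions of the opponents.

We handle the first difficulty by letting a player answer every sizable group of opponents separately, in each of several stages. Unless the hard problem is solved, one of the two honest groups shrinks at every stage. We handle the second with a fixed-point problem whose values are sparse. Its rounded value ranges over a list of constant size under small perturbations, so a deviator can prepare for all of the possibilities. The shrinking continues as long as the groups are large enough for concentration, that is, down to $\Theta(\log k)$ players.

Our fixed-point map adapts the forward and backward flows of Hirsch, Papadimitriou and Vavasis [HPV89]. As in [BR17], Alice's side reports local information and Bob's side evaluates the map. The use of short lists of outcomes resembles list replicability in learning theory [DPVV23, CMY23].

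### 1.3 Additional related literature

Goldberg and Pastink [GP14] initiated the study of the error achievable with little communication in two-player games. In the computational model, Deligkas et al. [DFHM23] proved tight inapproximability for graphical games, which have many players and few actions. Closest in aim to our work is that of Deng, Li, Wang and Zhang [DLWZ26] on hardness amplification with constantly many players. To our knowledge it concerns conditional bounds on running time. Our bounds are unconditional and do not use it.

The question about correlated equilibria raised in [BR17] was answered by the swap-regret algorithms of [PR24, DDFG24], which give $\mathsf{polylog}(N)$ communication for every constant error.

## 2 Results and proof overview

Throughout, $k$ is even. Alice knows the utilities of $k/2$ players, called her *team*, and Bob knows those of the others. Each party outputs mixed actions for its own team. A randomized protocol must produce an equilibrium with probability at least $2/3$.

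**Theorem 2.1.** *There is a constant $C$ such that whenever $\frac{C\ln k}{k}\le\delta\le\frac12$ and $N\ge2^{\delta^{-C}}$, the randomized communication complexity of $(1-\delta)$-Nash equilibrium in $k$-player $N$-action games is at least $N^{\delta^Ck}$. This holds for payoffs in $\{0,1\}$, and also for $(1-\delta,\frac14)$-weak Nash equilibrium.*

**Theorem 2.2.** *For all sufficiently large $k$ there are deterministic protocols that find:*

1. *a $(1-\frac{\ln k}{k})$-Nash equilibrium, using one message of $O(k^2\log(kN)\log N)$ bits;*
2. *a $(1-\delta)$-Nash equilibrium, using $N^{O(\delta k)}$ bits, whenever $\frac{\ln k}{k}\le\delta\le\frac12$ and $N\ge1/\delta$.*

For well-supported equilibria, the same construction tolerates an error exponentially close to $1$.

**Theorem 2.3.** *There is a constant $c>0$ such that for all $k,N\ge1/c$, the randomized communication complexity of $(1-2^{-ck})$-well-supported Nash equilibrium is at least $N^{ck}$.*

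### 2.1 Overview of the proofs

**A sparse fixed-point problem.** From an End-of-Line instance we build Lipschitz maps $F_A$ and $F_B$, known to Alice and Bob respectively. Any pair with $x\approx F_A(y)$ and $y\approx F_B(x)$ reveals an end of a line. Each value of either map has at most three nonzero entries.

**One stage.** Every player votes for a vector and lists a few points close to it. Alice's players must list the rounded value of $F_A$ at the average vote of Bob's team, and symmetrically for Bob's players. If almost everybody succeeds, the two averages form an approximate fixed point.

**Many stages.** The successful players repeat the stage among themselves. Alice does not know which of Bob's players succeeded, so her players must respond to every candidate group of size at least $\lambda=\Theta(\delta k)$. After $O(\log\frac1\delta)$ stages, one team has only $O(\delta k)$ winners in expectation. If $\lambda\gg\log\frac1\delta$, all relevant averages are concentrated. A deviator can then win with high probability by preparing $\mathsf{poly}(1/\delta)$ answers.

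**Shortening the actions.** Each player names an object by one symbol of its encoding in an error-correcting code. This allows an End-of-Line instance with $N^{k\cdot\mathsf{poly}(\delta)}$ vertices.

**The matching protocol.** Alice's team equilibrates against a default profile of Bob's team. Each of Bob's players leaves the default, and best replies, with probability $\frac{\ln k}{k}$. They all remain at the default with probability about $k^{-1/2}$, which is enough for Alice's team.

## 3 Preliminaries

**Notation.** The norm $\|\cdot\|$ is the $\ell_\infty$ norm, $e_c$ is the unit vector of coordinate $c$, and $t_+=\max(t,0)$.

### 3.1 Notions of approximate Nash equilibrium

The *regret* of a player in a mixed profile is her best-reply payoff minus her expected payoff. The profile is an *$\epsilon$-Nash equilibrium* if all regrets are at most $\epsilon$. It is an *$(\epsilon,\gamma)$-weak Nash equilibrium* if this holds for at least a $(1-\gamma)$-fraction of the players. It is *$\epsilon$-well-supported* if every action played with positive probability earns within $\epsilon$ of a best reply.

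### 3.2 End-of-Line

In a two-party End-of-Line problem, the inputs determine functions $S,P$ from a vertex set to itself. The edge $(u,v)$ is present if $S(u)=v$ and $P(v)=u$. A designated start vertex is a solution unless it has in-degree $0$ and out-degree $1$. Any other vertex is a solution if its in-degree and out-degree differ. We use the following weak form of [GR18, Theorem 2].

**Theorem 3.1** (Göös and Rubinstein). *For every sufficiently large $M$ there is a two-party End-of-Line problem on at most $M$ vertices with two properties. For every $v$, a deterministic protocol of cost $O(1)$ computes $(S(v),P(v))$. Finding a solution requires $M^{1/2}$ bits of randomized communication.*

We put the problem in a convenient form. Running the local protocol at $v$, $S(v)$ and $P(v)$ determines the edges at $v$. The parties first test the start vertex, so we may assume it is not a solution. Replace every vertex by a directed path on three vertices, and close the path of each isolated vertex into a triangle.

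The resulting graph $G$ has vertex set $V$ with $|V|\le3M$, in- and out-degrees at most one, and no cycle of length below three. Its start vertex, denoted $0$, has an out-neighbor and no in-neighbor. An *end* is a vertex other than $0$ that lacks an in-neighbor or an out-neighbor. Every end yields a solution.

Alice's behavior in the local protocol for $v$ is described by a label $\alpha_v$ from a set $\Sigma$ of constant size. Bob thus holds tables $s,p:V\times\Sigma\to V$ such that $s(v,\alpha_v)$ and $p(v,\alpha_v)$ are the out-neighbor and in-neighbor of $v$. A missing neighbor is recorded as $v$ itself.

## 4 Proofs

Section 4.1 constructs the fixed-point problem, and Section 4.2 sets up the encoding. Sections 4.3 and 4.4 prove the lower bounds, and Section 4.5 gives the protocols.

### 4.1 A sparse fixed-point problem

Let $\theta=1/100$. Alice's *coordinates* are $I_A=V\times\Sigma$ and Bob's are $I_B=V$.

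**Proposition 4.1.** *There are an absolute constant $\Lambda\ge1$ and maps $F_A:[0,1]^{I_B}\to[0,1]^{I_A}$ and $F_B:[0,1]^{I_A}\to[0,1]^{I_B}$, depending only on Alice's and Bob's input respectively, with the following properties.*

1. *Both maps are $\Lambda$-Lipschitz, and every value has at most three nonzero entries.*
2. *For either map, each input coordinate is associated with at most three output coordinates. An output entry, other than that of vertex $0$ in $F_B$, is nonzero only if it is associated with an input entry larger than $\theta$.*
3. *If $\|x-F_A(y)\|\le\theta$ and $\|y-F_B(x)\|\le\theta$, then $x_{(v,\alpha_v)}>\theta$ for some end $v$.*

*Proof.* Let $x_{[3]}$ be the third largest entry of $x$, and put
$$\operatorname{clip}(x)_c=(x_c-x_{[3]}-\theta)_+ .$$
This map is $2$-Lipschitz and leaves at most two nonzero entries. If $z\ge0$ has at most two nonzero entries and $\|x-z\|\le\theta$, then
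$$\operatorname{supp}\operatorname{clip}(x)\subseteq\operatorname{supp}z\qquad\text{and}\qquad\|\operatorname{clip}(x)-z\|\le3\theta.\tag{1}$$

**Alice's map.** The vector $F_A(y)$ has entry $\operatorname{clip}(y)_v$ at $(v,\alpha_v)$ for every $v$, and is zero elsewhere.

**Bob's map.** Call $((u,\sigma),(v,\tau))$ a *link* if $u\ne v$, $s(u,\sigma)=v$, $p(v,\tau)=u$ and $s(v,\tau)\ne u$. Let $\mathcal C$ be the set of vectors in $[0,1]^{I_A}$ supported within one coordinate or one link. For $z$ with at most two nonzero entries, let $R(z)=z$ if $z\in\mathcal C$. Otherwise obtain $R(z)$ by subtracting the smaller nonzero entry from both.

A nonzero $z\in\mathcal C$ can be written as
$$z=r\big((1-t)e_{(u,\sigma)}+te_{(v,\tau)}\big),\qquad r>0,\quad 0\le t<1,\quad v=s(u,\sigma).$$
Let $\Gamma:[-1,2]\to[0,1]^V$ be the piecewise linear path that takes the values $e_{p(u,\sigma)},e_u,e_v,e_{s(v,\tau)}$ at $-1,0,1,2$. When $t=0$ we use only its restriction to $[-1,1]$, so $\tau$ is irrelevant. Set
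$$g_j=\min\{1,(6r-j)_+\}\quad(j=1,2,3),\qquad\kappa=\min\{1,2\Gamma(t)_0\},$$
$$f(z)=g_2\,\Gamma(t+2g_3-1)+(1-g_2)\max\{1-g_1,\kappa\}\,e_0,\qquad f(0)=e_0.$$
Thus large vectors move forward along the line, medium ones move backward, and small ones are sent to the start. Define $F_B=f\circ R\circ\operatorname{clip}$.

**Properties 1 and 2.** Associate $v$ with $(v,\alpha_v)$ for $F_A$. Associate $(v,\sigma)$ with $v,s(v,\sigma),p(v,\sigma)$ for $F_B$. Sparsity and Property 2 are then immediate.

For the Lipschitz bound, first consider the vectors supported within a fixed coordinate or link. The formula for $f$ extends to $t=1$, where it agrees with the formula for the single coordinate $(v,\tau)$. We have $f=e_0$ for $r\le1/6$, and $r,t$ are $O(1)$-Lipschitz for $r\ge1/6$. So $f$ is $O(1)$-Lipschitz on each such piece.

For arbitrary $z,z'\in\mathcal C$, the entrywise minimum of $z$ and $z'$ is within $\|z-z'\|$ of both and shares a piece with each. Hence $f$ is $O(1)$-Lipschitz on $\mathcal C$. The same argument applies to $R$, which is $2$-Lipschitz on the vectors supported within any two fixed coordinates.

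**Property 3.** Suppose the conclusion fails. Then every entry of $x$ above $\theta$ lies at a coordinate $(v,\alpha_v)$ where $v$ is not an end. Identify $(v,\alpha_v)$ with $v$ and omit the labels. Links between such coordinates are exactly the edges of $G$. Let $z=R(\operatorname{clip}(x))$ and $y^*=f(z)$.

We first check that $y^*$ is supported within a vertex or an edge of $G$. This is clear if $g_2\in\{0,1\}$. Otherwise $g_1=1$ and $g_3=0$. If $\kappa=0$, then $y^*$ is a multiple of $\Gamma(t-1)$. If $\kappa>0$, then $u=0$, because $0$ has no in-neighbor. In that case $\Gamma(t-1)=e_0$, and $y^*$ is a multiple of $e_0$.

Now apply (1) to $y$ and $y^*$, and then to $x$ and $F_A(y)$. It follows that $\operatorname{clip}(x)\in\mathcal C$, that $z=\operatorname{clip}(x)$, and that
$$\operatorname{supp}z\subseteq\operatorname{supp}y^*,\qquad\big|r-\|y^*\|_1\big|\le12\theta,\tag{2}$$
where $r=0$ if $z=0$. There are three cases.

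- *$r\ge1/2$.* Then $\|y^*\|_1=1$, so $r>2/3$ by (2), and $y^*=(1-t)e_v+te_{s(v)}$. As $G$ has no cycle of length below three, $u\notin\operatorname{supp}y^*$. This contradicts (2).
- *$r<1/2$ and $y^*$ is a multiple of $e_0$.* By (2), either $z=0$, or $z=re_0$ and $\kappa=1$. Both give $y^*=e_0$, so $r\ge1-12\theta$, a contradiction.
- *$r<1/2$ and $y^*$ is not a multiple of $e_0$.* Then $g_2>0$, $u\ne0$ and $y^*=g_2((1-t)e_{p(u)}+te_u)$. Since $v\notin\{p(u),u\}$, (2) forces $t=0$. But then $u\notin\operatorname{supp}y^*$, again contradicting (2). ∎

Fix the absolute constants
$$\eta=1/\lceil2000\Lambda\rceil,\qquad\rho=8\Lambda\eta,\qquad B=(1+1/\eta)^{2401}.$$
They satisfy $2\rho+2\eta\le\theta$ and $7\eta\le\theta/2$.

A *point* of a team is a vector on its coordinates with entries in $\{0,\eta,\dots,1\}$, at most three of them nonzero. Let $f_A,f_B$ be $F_A,F_B$ rounded down to points, and define
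$$L_A(y)=\{f_A(y'):y'\in[0,1]^{I_B},\ \|y'-y\|\le7\eta\}.$$
Define $L_B(x)$ symmetrically.

**Lemma 4.2** (Short lists). *Every point of $L_A(y)$ is within $\rho$ of both $F_A(y)$ and $f_A(y)$. If at most $800$ entries of $y$ are at least $\theta/2$, then these points are supported within a common set of at most $2401$ coordinates, and $|L_A(y)|\le B$. The same holds for $L_B$.*

*Proof.* The distances are at most $7\Lambda\eta+\eta\le\rho$. If $y'_c>\theta$ then $y_c\ge\theta/2$, so the second claim follows from Property 2. ∎

### 4.2 Encoding and concentration

Let $K=k/2$ be the size of a team. Set
$$\lambda=\frac{\delta K}{10},\qquad T=\Big\lceil\frac1\eta\ln\frac{25}{\delta^2}\Big\rceil+1,\qquad D=\Big\lceil\frac{20}{\delta}(B+1)^{2T}\Big\rceil,$$
$$m=\Big\lceil\frac{120D}{\eta\delta}\Big\rceil+2,\qquad\beta=\frac{\eta\delta}{40m^2},\qquad\varphi=12Dm\,e^{-\eta^3\lambda/256}.$$
The quantities $T,D,m,1/\beta$ are at most $\delta^{-O(1)}$, with absolute constants in the exponent. The assumption $\delta\ge C\ln k/k$ gives $\lambda\ge\frac{C}{20}\ln\frac1\delta$. For large $C$ we therefore have $\eta^2\lambda\ge2$ and $\varphi\le\delta/10$.

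A *history* of length $\ell\le T$ is a sequence $h=(x_1,y_1,\dots,x_\ell,y_\ell)$, where the $x_j$ are points of Alice and the $y_j$ are points of Bob. Its prefix of length $j$ is denoted $h_j$. Coordinates, points and histories are together called *objects*. There are at most $M^{C_1T}$ objects, for an absolute constant $C_1$.

Let $Q\ge(e/\beta)^2$ be an integer with $M^{C_1T}\le Q^{\beta K/2}$. We choose $Q$ and $M$ at the end of Section 4.3. Fix public maps $H_1,\dots,H_K$ from objects to $[Q]$ such that
$$|\{i:H_i(o)=H_i(o')\}|\le\beta K\qquad\text{for all }o\ne o'.\tag{3}$$
Such maps can be chosen greedily. Indeed, for $j=\lfloor\beta K\rfloor+1$, the fraction of words in $[Q]^K$ that agree with a given word in at least $j$ places is at most
$$\binom KjQ^{-j}\le\Big(\frac{e}{\beta Q}\Big)^j\le Q^{-\beta K/2}.$$

Given random sets $Z_1,\dots,Z_K\subseteq[Q]$, define the *count* of an object $o$ as $\sum_i\Pr[H_i(o)\in Z_i]$. Call $o$ *heavy* if its count is at least $\eta\lambda/4$. The next lemma is a standard Johnson-type bound.

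**Lemma 4.3.** *If $|Z_i|\le3D$ always, then there are fewer than $m$ heavy objects, and their counts sum to at most $\sum_i\mathsf E|Z_i|+\eta\lambda/4$.*

*Proof.* Take any set of at most $m$ objects. The number of them that $H_i$ maps into $Z_i$ is at most $|Z_i|$ plus the number of pairs among them that collide under $H_i$. By (3), their counts sum to at most
$$\sum_i\mathsf E|Z_i|+m^2\beta K=\sum_i\mathsf E|Z_i|+\eta\lambda/4.$$
If $m$ objects were heavy, then $(m-1)\eta\lambda/4\le3DK$, contrary to the choice of $m$. ∎

There are too many objects for a direct union bound, so we use symmetrization in the manner of Vapnik and Chervonenkis.

**Lemma 4.4.** *Let $K$ players act independently. Suppose the action of player $i$ determines a set $Z_i$ with $|Z_i|\le B$ and numbers $X_{i,o}\in[0,1]$ that vanish unless $H_i(o)\in Z_i$. Let $X_o=\sum_iX_{i,o}$ and $\mu_o=\mathsf EX_o$. Then, except with probability $4m\,e^{-\eta^3\lambda/256}$, all objects satisfy*
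$$|X_o-\mu_o|\le\eta(\mu_o+\lambda).\tag{4}$$

*Proof.* Draw an independent second profile, giving sums $X'_o$. Suppose that some $o$ has $\Delta=|X_o-\mu_o|>\eta(\mu_o+\lambda)$. The variance of $X'_o$ is at most $\mu_o$. By Chebyshev's inequality, $|X'_o-\mu_o|\le\Delta/2$ with probability at least $1-1/(\eta^2\lambda)\ge1/2$. In that event $|X_o-X'_o|\ge\Delta/2$ and $X_o+X'_o\le4\Delta/\eta$, so
$$X_o+X'_o\ge\eta\lambda/2\qquad\text{and}\qquad|X_o-X'_o|\ge\eta(X_o+X'_o)/8.\tag{5}$$
The failure probability is thus at most twice the probability that some object satisfies (5).

Condition on the unordered pair of actions of every player. This fixes all the sums $X_o+X'_o$. An object satisfying the first inequality in (5) is heavy for the sets $Z_i\cup Z'_i$, so there are fewer than $m$ such objects.

For each of them, $X_o-X'_o$ is a sum of terms with independent random signs, whose squares add up to at most $X_o+X'_o$. By Hoeffding's inequality, the second inequality in (5) has probability at most
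$$2e^{-\eta^2(X_o+X'_o)/128}\le2e^{-\eta^3\lambda/256}.\qquad∎$$

### 4.3 $k$-player game

#### 4.3.1 The game

**Strategies.** Number the players of each team $1,\dots,K$. An action assigns to every key in $[Q]$ a pair $(\omega,J)$, where:

- $\omega\in\{0,\eta,\dots,1\}^{[Q]}$ has at most three nonzero entries;
- $J\subseteq[Q]$ has at most $B$ elements.

All but at most $D$ keys must be assigned $(0,\emptyset)$. The number of actions is at most $Q^{C_2D}$, for an absolute constant $C_2$.

For a point $x$, let $H_i^*x\in[0,1]^{[Q]}$ have entries $(H_i^*x)_q=\max\{x_c:H_i(c)=q\}$, where an empty maximum is $0$. The map $H_i^*$ is $1$-Lipschitz.

Suppose the action of player $i$ assigns $(\omega,J)$ to the key $H_i(h)$. Her *vote* at $h$ is the vector $c\mapsto\omega_{H_i(c)}$ on her team's coordinates. She *accepts* a point $x$ of her team at $h$ if
$$H_i(x)\in J\qquad\text{and}\qquad\|H_i^*x-\omega\|\le\rho.$$
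We will use the following consequence.

> (∗) If player $i$ accepts $x$ at $h$, then coordinate $c$ of her vote at $h$ is within $\rho$ of $x_c$, unless $H_i(c)=H_i(c')$ for some $c'\in\operatorname{supp}x\setminus\{c\}$.

A player *follows* a history $h$ of length $\ell$ if, for every $j\le\ell$, she accepts her team's $j$-th point at $h_{j-1}$. Everybody follows the empty history $\varnothing$.

**Utilities.** Fix a pure profile $b$ of Bob's team. Let $n_B(h)$ be the number of his players who follow $h$, and let $\hat y(h)$ be their average vote at $h$. A history $h$ of length $\ell<T$ is *open for Alice* if
$$n_B(h)\ge\lambda\qquad\text{and}\qquad x_j=f_A(\hat y(h_{j-1}))\ \text{ for all }j\le\ell.$$
Prefixes of open histories are open.

A player of Alice *wins*, and receives payoff $1$, if she accepts $f_A(\hat y(h))$ at every history $h$ that is open for Alice. Otherwise she receives $0$. Her payoff depends only on her own action, on $b$, and on Alice's input.

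Bob's utilities are defined symmetrically, using $n_A$, $\hat x$ and $f_B$.

#### 4.3.2 Analysis of the game

Fix an arbitrary mixed profile. We state definitions and lemmas for one team. Those concerning plausible histories, good profiles and deviations apply equally with the teams exchanged.

Let $w_B(h)=\mathsf E\,n_B(h)$. When $w_B(h)>0$, let $\bar y(h)$ be the expected sum of the votes at $h$ of Bob's players who follow $h$, divided by $w_B(h)$. Define $w_A(h)$ and $\bar x(h)$ likewise. For a one-step extension $(h,x,y)$ of $h$, note that $n_B(h,x,y)$ and $w_B(h,x,y)$ do not depend on $x$.

The histories *plausible for Alice* are defined recursively. The empty history is plausible. An extension $(h,x,y)$ of length less than $T$ is plausible if $h$ is plausible, $x\in L_A(\bar y(h))$, and $w_B(h,x,y)\ge\lambda/2$.

**Lemma 4.5.** *For every plausible $h$, the vector $\bar y(h)$ has at most $800$ entries that are at least $\theta/2$, and hence $|L_A(\bar y(h))|\le B$. At most $D$ histories are plausible.*

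*Proof.* Let $w=w_B(h)\ge\lambda/2$. Take $Z_i$ to be the support of the vector $\omega$ that Bob's player $i$ uses at $h$ if he follows $h$, and take $Z_i=\emptyset$ otherwise. A coordinate with $\bar y(h)_c\ge\theta/2$ has count at least $w\theta/2\ge\eta\lambda/4$. By Lemma 4.3, these counts sum to at most $3w+\eta\lambda/4\le4w$. There are thus at most $8/\theta=800$ such coordinates, and Lemma 4.2 applies.

Next use the sets $J$ in place of the supports. Lemma 4.3 shows that, as $y$ varies, the values $w_B(h,x,y)$ that are at least $\lambda/2$ sum to at most $(B+1)w$.

The plausible histories of length $\ell$ therefore have total $w_B$-weight at most $K(B(B+1))^\ell$. Each has weight at least $\lambda/2$, so over all lengths there are at most $(2K/\lambda)(B+1)^{2T}\le D$ of them. ∎

Call a pure profile $b$ of Bob's team *good* if, at every $h$ plausible for Alice, the estimate (4) holds for three kinds of sums:

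- the number of followers $n_B(h)$;
- every coordinate of the total vote of these followers;
- the number $n_B(h,x,y)$, for every point $y$.

Lemma 4.4 applies to each kind. For the first, use the single object $h$ and $Z_i=\{H_i(h)\}$. For the other two, use the sets from the preceding proof. Hence $b$ is good with probability at least $1-\varphi$.

**Lemma 4.6.** *Let $b$ be good. Every history $h$ that is open for Alice is plausible for her and satisfies $\|\hat y(h)-\bar y(h)\|\le7\eta$. Moreover, for such $h$, $w_B(h,x,y)\ge2\lambda$ implies $n_B(h,x,y)\ge\lambda$.*

*Proof.* Let $h$ be plausible and $w=w_B(h)$. Since $\lambda\le2w$, the number of followers and every coordinate of their total vote are within $3\eta w$ of their expectations. Therefore
$$\|\hat y(h)-\bar y(h)\|\le\frac{6\eta}{1-3\eta}\le7\eta,$$
and $f_A(\hat y(h))\in L_A(\bar y(h))$.

By (4), an extension of $h$ with weight below $\lambda/2$ has fewer than $\lambda$ followers, and one with weight at least $2\lambda$ has at least $\lambda$. In particular, every open extension of a plausible history is plausible. The lemma follows by induction on the length. ∎

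**Lemma 4.7** (Deviations). *All but $\eta K/2$ players of each team have an action with expected payoff at least $1-\varphi$.*

*Proof.* By (3), for all but $D^2\beta K\le\eta K/2$ indices $i$, the map $H_i$ is injective on the histories plausible for Alice. For such $i$, let Alice's player $i$ assign to each key $H_i(h)$, with $h$ plausible, the pair
$$\omega=H_i^*f_A(\bar y(h)),\qquad J=\{H_i(x):x\in L_A(\bar y(h))\}.$$
This is a legal action by Lemma 4.5. By Lemma 4.2, it accepts every point of $L_A(\bar y(h))$ at $h$. By Lemma 4.6, it wins against every good $b$. ∎

For the next definition, let $Z_i$ be the union of the supports of all vectors $\omega$ in the action of Alice's player $i$, so that $|Z_i|\le3D$. Say that the profile *exposes* a vertex $v$ if the coordinate $(v,\alpha_v)$ is heavy for these sets. Fewer than $m$ vertices are exposed, and Alice can compute them from her team's mixed actions.

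**Lemma 4.8** (Few winners). *If no end is exposed, then the expected payoffs of one of the teams sum to at most $2\lambda+\varphi K$.*

*Proof.* Let $W_A(b)$ be the expected number of winners in Alice's team against the pure profile $b$. Define $W_B(a)$ likewise. We claim that no good $a$ and good $b$ satisfy both $W_A(b)\ge2\lambda$ and $W_B(a)\ge2\lambda$.

Suppose they do. With $\hat x$ and $\hat y$ computed from $a$ and $b$, define
$$h_0=\varnothing,\qquad h_{j+1}=\big(h_j,\ f_A(\hat y(h_j)),\ f_B(\hat x(h_j))\big).$$
The history $h_0$ is open for both parties. If $h_j$ is open for both, then every action of Alice's team that wins against $b$ follows $h_{j+1}$. Hence $w_A(h_{j+1})\ge2\lambda$, and similarly $w_B(h_{j+1})\ge2\lambda$. By Lemma 4.6, $h_{j+1}$ is again open for both if $j+1<T$. So the sequence is defined up to $h_T$.

Both weights are nonincreasing along the sequence. Their product starts at $K^2$ and ends at no less than $4\lambda^2=\delta^2K^2/25$. Since $(1-\eta)^T<\delta^2/25$, there is a $j<T$ with
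$$w_A(h_{j+1})\ge(1-\eta)w_A(h_j)\qquad\text{and}\qquad w_B(h_{j+1})\ge(1-\eta)w_B(h_j).$$

Let $x=f_A(\hat y(h_j))$ and fix a coordinate $c$. Among Alice's followers of $h_j$, those who accept $x$ carry at least a $(1-\eta)$-fraction of the weight. The exception in (∗) concerns at most $3\beta K\le\eta\,w_A(h_j)$ players. Thus $|\bar x(h_j)_c-x_c|\le\rho+2\eta$.

By Lemmas 4.6 and 4.2, $x$ is within $\rho$ of $F_A(\bar y(h_j))$. Therefore
$$\|\bar x(h_j)-F_A(\bar y(h_j))\|\le2\rho+2\eta\le\theta,$$
and symmetrically $\|\bar y(h_j)-F_B(\bar x(h_j))\|\le\theta$.

Proposition 4.1 now gives an end $v$ with $\bar x(h_j)_{(v,\alpha_v)}>\theta$. The count of $(v,\alpha_v)$ is at least $\theta\,w_A(h_j)\ge\eta\lambda/4$, so $v$ is exposed. This contradiction proves the claim.

It follows that one team has fewer than $2\lambda$ expected winners against every good profile of the other. Profiles that are not good contribute at most $\varphi K$. ∎

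*Proof of Theorem 2.1.* Suppose a profile exposes no end. By Lemma 4.8, one team has average payoff at most $0.3\delta$, so at most a third of its players earn $0.9\delta$ or more. By Lemma 4.7, more than half of its players earn less than $0.9\delta$ and have a deviation worth at least $1-0.1\delta$. More than $k/4$ players thus have regret above $1-\delta$. Hence every $(1-\delta,\frac14)$-weak Nash equilibrium exposes an end.

Choose
$$Q=\big\lfloor N^{1/(C_2D)}\big\rfloor,\qquad M=\big\lfloor Q^{\beta K/(2C_1T)}\big\rfloor,$$
and duplicate actions until each player has exactly $N$. Recall that $T,D,m,1/\beta\le\delta^{-O(1)}$ and $\log_2N\ge\delta^{-C}$. For large $C$, the requirements of Section 4.2 hold, and $M\ge N^{\delta^{C_3}k}$ for an absolute constant $C_3$ independent of $C$.

Given a protocol for the equilibrium problem, Alice and Bob build their utilities without communication and run it. Alice then names the fewer than $m$ exposed vertices, and the parties test each one with the local protocol. This solves End-of-Line with $O(m\log M)$ additional bits. By Theorem 3.1, for large $C$ the equilibrium protocol uses at least
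$$M^{1/2}-O(m\log M)\ge M^{1/3}\ge N^{\delta^Ck}$$
bits. ∎

### 4.4 Well-supported equilibria

*Proof of Theorem 2.3.* Use the same game with $\delta=1/2$. Now $D,m,\beta$ are absolute constants, so $\varphi\le2^{-\Omega(k)}$ and $M=N^{\Omega(k)}$ for large $k$ and $N$. It suffices to show that every $(1-3\varphi)$-well-supported equilibrium exposes an end.

Write $\bar x=\bar x(\varnothing)$ and $\bar y=\bar y(\varnothing)$. Consider a player of Alice who has the deviation of Lemma 4.7. Each action in her support earns at least $2\varphi$, so it wins against some good profile. It therefore accepts a point of $L_A(\bar y)$ at the empty history.

By Lemmas 4.5 and 4.2, the points of $L_A(\bar y)$ lie within $\rho$ of $F_A(\bar y)$ and use at most $2401$ coordinates in total. Fix a coordinate $c$. By (∗) and (3), all but $\eta K/2+2401\beta K\le\eta K$ of Alice's players always vote within $2\rho$ of $F_A(\bar y)_c$ in that coordinate. Hence
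$$\|\bar x-F_A(\bar y)\|\le2\rho+\eta\le\theta,$$
and symmetrically $\|\bar y-F_B(\bar x)\|\le\theta$. By Proposition 4.1, some end has count at least $\theta K$ and is exposed. We conclude as in the proof of Theorem 2.1. ∎

### 4.5 Protocols

Call action $1$ of each player her *default*. In the *$q$-lazy version* of a game, every player's chosen action is independently replaced by her default with probability $1-q$. In a Nash equilibrium of the lazy version, each player's chosen mixed action is a best reply to what the others actually play.

*Proof of Theorem 2.2, part 1.* Alice computes a Nash equilibrium of the game among her players when Bob's players all use their defaults. She sparsifies it as in [LMM03], replacing each mixed action by the empirical distribution of $d=\lceil8K\ln(4KN)\rceil$ independent samples.

By McDiarmid's inequality, the payoff of a given action of a given player changes by more than $1/4$ with probability at most $2e^{-d/(8K)}$. By a union bound, some choice of samples changes all $KN$ payoffs by at most $1/4$. The sampled actions were exact best replies, so all regrets in her game are then at most $1/2$. Alice sends such a choice of samples, using $Kd\lceil\log_2N\rceil$ bits, and outputs the sparse profile.

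Let $q=\ln k/k$. Holding Alice's profile fixed, Bob computes a Nash equilibrium of the $q$-lazy version of the game among his players. He outputs the mixed actions actually played. Each of his players best replies with probability $q$, so her regret is at most $1-q$.

Bob's whole team plays the default with probability at least $(1-q)^K$, which is at least $k^{-2/3}$ for large $k$. Each of Alice's players therefore has regret at most $1-\frac12k^{-2/3}\le1-q$. ∎

*Proof of Theorem 2.2, part 2.* The parties exchange, to accuracy $1/8$, all payoffs at profiles with at most $16\delta k+1$ non-default actions. This takes $(N/\delta)^{O(\delta k)}=N^{O(\delta k)}$ bits. They set all other payoffs to zero and compute the same Nash equilibrium of the $2\delta$-lazy version of the resulting game.

By Markov's inequality, more than $16\delta k$ opponents of a player leave their defaults with probability at most $1/8$. The expected payoff of every action is thus estimated within $1/4$, so each chosen mixed action has true regret at most $1/2$. The mixed action actually played has regret at most $(1-2\delta)+2\delta\cdot\frac12=1-\delta$. ∎

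## 5 An Open Problem: One Party per Player

Our first protocol uses the fact that Bob can equilibrate his entire team without communication. When every player is a separate party, $O(k\log N)$ bits achieve $\epsilon=1-1/k$, while Theorem 2.1 rules out polylogarithmic communication for $\epsilon=1-C\ln k/k$.

For fixed $k$ and growing $N$, can $k$ separate parties achieve $\epsilon=1-\Omega(\log k/k)$ with $\mathsf{polylog}(N)$ communication? Or is their threshold $1-\Theta(1/k)$?
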